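\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\MM}{\textsc{Minimum Mosaic}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\defproblem}[3]{\medskip\noindent\fbox{\begin{minipage}{0.97\linewidth}
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Task:} #3\end{minipage}}\medskip}

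\title{Reconstructing Founder Sequences:\\ A Logarithmic Approximation for Minimum Mosaic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \MM, we are given $m$ aligned strings of length $n$ and an integer $K$.
We must choose $K$ \emph{founder} strings and cut the input into pieces, each of which occurs in a founder at the same position, using as few cuts as possible.
The problem was introduced to infer the ancestors of a recombining population [Ukkonen; WABI 2002].
It is NP-hard, and it has been attacked with exponential-time algorithms and with heuristics.
To our knowledge, no nontrivial approximation guarantee has been published for general $K$.

We give a deterministic polynomial-time $\Oh(\log K)$-approximation.
It uses at most $K$ founders, and its ratio does not depend on the number of strings, their length, or the alphabet.
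We also show that, over unbounded alphabets, the problem has no polynomial-time approximation scheme unless $\mathrm{P}=\mathrm{NP}$, even for $n=3$.

The two components of our algorithm have guarantees of their own.
The first finds at most $(1+\epsilon)K$ founders whose cost is at most $1+1/\epsilon$ times the optimum for $K$ founders.
The second yields a $4\lceil\log n\rceil$-approximation with $K$ founders in $\Oh(n(m+K^2))$ time.

Our main tool is a dynamic program over recursive partitions of the columns.
Its state records how many founders are still available and nothing about their contents.
\end{abstract}

\section{Introduction}\label{sec:intro}

Recombination joins a prefix of one chromosome to the complementary suffix of another.
If a population descends from a few ancestors and mutations are negligible, then every present-day sequence is a mosaic of pieces of the ancestral sequences, each piece in its original position.
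The ancestors, called \emph{founders}, are unknown.
Ukkonen~\cite{Ukk02} proposed to recover them by parsimony, which leads to the following problem, also known as \emph{founder sequence reconstruction}.

\defproblem{Minimum Mosaic}
{A multiset $\cR$ of $m$ strings of length $n$ (the \emph{rows}) and an integer $K\ge 2$.}
{Find at most $K$ strings of length $n$ (the \emph{founders}) and cut the rows into pieces so that every piece equals the substring of some founder at the same columns. Minimize the total number of cuts.}

We denote the optimum by $\OPT_K(\cR)$.
A solution exists exactly when no column contains more than $K$ distinct symbols, and we assume this throughout.
We also assume $K<m$, since otherwise the rows can serve as founders.

For given founders, the best cuts can be found greedily, so the difficulty lies in choosing the founders.
The case $K=2$ is solvable in polynomial time~\cite{Ukk02,WG07}.
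Rastas and Ukkonen~\cite{RU07} proved NP-hardness for a more general model, and Blin, Rizzi, Sikora, and Vialette~\cite{BRSV13} proved it for the problem above.
Algorithmic work has produced exact methods with exponential worst-case time~\cite{Ukk02,WG07,BRSV13}, lower bounds on the optimum~\cite{Wu10}, and greedy and local-search heuristics~\cite{RU07,RBSB12}.
We are not aware of a published polynomial-time algorithm with a nontrivial worst-case ratio for general $K$.

\begin{quote}
\emph{How close to the minimum number of cuts can a polynomial-time algorithm get without exceeding the given number of founders?}
\end{quote}

The limit on the number of founders is a delicate constraint.
For example, $K+1$ distinct rows need no cuts with $K+1$ founders, but they may need arbitrarily many cuts with $K$ founders.
Our main result respects the limit and loses only a factor logarithmic in $K$.

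\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that, given an instance $(\cR,K)$ of \MM, finds a solution with at most $K$ founders and $\Oh(\log K)\cdot\OPT_K(\cR)$ cuts.
\end{theorem}

Here $K$ is part of the input, and the alphabet is arbitrary.
In the motivating application, $K$ is the smallest of the three parameters, and the ratio does not grow as more individuals or more sites are sequenced.
Some constant loss is unavoidable.

\begin{theorem}\label{thm:lower}
There is a constant $\epsilon>0$ such that approximating \MM{} within a factor of $1+\epsilon$ is NP-hard, even for $n=3$. The alphabet is part of the input.
\end{theorem}

\paragraph{Extra Founders.}
If the limit may be exceeded by a constant fraction, the ratio becomes constant.

\begin{theorem}\label{thm:bicriteria}
Given an instance $(\cR,K)$ and a rational $\epsilon\in(0,1]$, one can find in polynomial time a solution with at most $(1+\epsilon)K$ founders and at most $(1+\frac1\epsilon)\cdot\OPT_K(\cR)$ cuts.
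\end{theorem}

\paragraph{Faster Algorithms.}
The algorithm of Theorem~\ref{thm:main} solves a linear program with $\Oh(mn^2)$ variables, and we have not optimized its constants.
A restricted version of its last step is much faster and runs in linear time whenever $K^2=\Oh(m)$.\footnote{We write $\log$ for the binary logarithm and $\ln$ for the natural one.}

\begin{theorem}\label{thm:fast}
Given an instance $(\cR,K)$ over the alphabet $\{0,\ldots,m-1\}$, one can find in $\Oh(n(m+K^2))$ time a solution with at most $K$ founders and at most $4\lceil\log n\rceil\cdot\OPT_K(\cR)$ cuts.
\end{theorem}

\subsection{Our Techniques}

Fix a binary tree that recursively splits the columns into intervals, and consider an interval $I$ with a child $J$.
Several distinct substrings of the rows on $I$ may become equal when restricted to $J$.
We call the most frequent member of each such group \emph{primary} and the other members \emph{secondary}.
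A secondary substring can be \emph{kept}, in which case it occupies a founder of its own throughout $J$.
It can also be \emph{dropped}, in which case its rows follow the primary substring on $J$ and pay for a cut at each end of $J$.

All kept substrings use the same resource, namely one founder throughout $J$, so it is best to keep the most frequent ones.
The only decision left is how many to keep.
This gives a dynamic program whose state is an interval and a number of available founders, and which can also optimize over all trees.
We show that its value is attained by an actual solution.
Conversely, its value is at most four times the number of pairs of a row and a tree node in which an optimal solution cuts that row.
A balanced tree therefore gives Theorem~\ref{thm:fast}.

\paragraph{Removing the Dependence on \boldmath$m$ and $n$.}
A tree tailored to the optimal solution loses a factor logarithmic in the number of strings that overlap a column.
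We reduce this number from $m$ to $2K$.
To do so, we compute a solution with $2K$ founders and replace the rows by weighted fragments of those founders.

\paragraph{Borrowed Ideas.}
The rounding in Theorem~\ref{thm:bicriteria} follows the filtering method of Lin and Vitter~\cite{LV92}.
Replacing the input by the weighted centers of a bicriteria solution is a standard step in clustering; see Guha et al.~\cite{GMM03}.
Optimizing over recursive partitions is familiar from guillotine subdivisions in geometry~\cite{Mit99}, and the tree in our analysis is a weighted treap of Seidel and Aragon~\cite{SA96}.
Assembling founders by matching the row classes of adjacent columns goes back to Ukkonen~\cite{Ukk02}.

\subsection{Related Work}

Ukkonen~\cite{Ukk02} also considered a variant in which all rows are cut at the same positions, the pieces must have a prescribed minimum length, and the number of founders is minimized.
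Norri, Cazaux, Kosolobov, and M\"akinen~\cite{NCKM19} solved that variant in linear time.
It gives no guarantee for \MM, where a good solution may cut only a small fraction of the rows.
From the viewpoint of data compression, \MM{} is an aligned form of choosing the references for relative Lempel--Ziv parsing~\cite{KPZ10}.

\subsection{Open Problems}

Theorems~\ref{thm:main} and~\ref{thm:lower} leave a gap: we do not know whether a constant ratio is achievable with $K$ founders.
A first step would be to determine the integrality gap of the linear program in Section~\ref{sec:lp}.
We also do not know whether the ratio $\Oh(\log K)$ can be attained in near-linear time.

\section{Preliminaries}\label{sec:prelim}

We write $[i\dd j)=\{i,\ldots,j-1\}$ and $[i\dd j]=\{i,\ldots,j\}$.
The \emph{columns} are the elements of $[0\dd n)$.
The \emph{boundaries} are the elements of $[0\dd n]$, with boundary $p$ lying between columns $p-1$ and $p$.
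An interval $[i\dd j)$ of columns has \emph{ends} $i$ and $j$, and a boundary $p$ is \emph{inside} it if $i<p<j$.

\paragraph{Words.}
A \emph{word} $u$ is a non-empty interval of columns together with a symbol for each of these columns.
Rows and founders are words on $[0\dd n)$.
We apply the terms ``end'' and ``inside'' to a word through its interval.
A word $u$ \emph{spans} every subinterval $I$ of its interval, and $u[I]$ denotes its restriction to $I$.
We say that $u$ \emph{contains} the words $u[I]$.
For a symbol $a$, the words $au$ and $ua$ extend $u$ by one column to the left and to the right, respectively.

\paragraph{Parses.}
Let $\cF$ be a collection of founders.
A word is \emph{present} if some founder contains it, and \emph{absent} otherwise.
Every restriction of a present word is present.
A \emph{parse} of a word $u$ is a set of boundaries inside $u$, called \emph{cuts}, that splits $u$ into present words.
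We denote the smallest size of a parse by $\cost_\cF(u)$, which is $\infty$ if there is no parse.
Thus, $\OPT_K(\cR)$ is the minimum of $\cost_\cF(\cR)\coloneqq\sum_{R\in\cR}\cost_\cF(R)$ subject to $|\cF|\le K$.

Every parse of $u$ has a cut inside each absent word contained in $u$.
The following converse is folklore.

\begin{fact}\label{fact:greedy}
Let $u$ be a word with left end $p_0$ and $\cost_\cF(u)=b<\infty$.
Then $u$ has a parse $p_1<\cdots<p_b$ such that, for each $i\in[1\dd b]$, the restriction of $u$ to the columns $[p_{i-1}\dd p_i]$ is absent.
No boundary is inside two of these $b$ absent words.
\end{fact}
\begin{proof}
Repeatedly cut off the longest present prefix.
Each piece except the last becomes absent when extended by the next column.
The boundaries inside the $i$th extended piece are those with $p_{i-1}<p\le p_i$, and these sets are disjoint.
Every parse meets each of them, so the greedy parse is optimal.
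\end{proof}

\section{The Algorithm: Overview}\label{sec:overview}

The proof of Theorem~\ref{thm:main} occupies Sections~\ref{sec:lp}--\ref{sec:tree}.
It passes through a weighted problem in which the input strings need not span all columns.

\defproblem{Fragment Mosaic}
{A multiset $\cA$ of words (the \emph{fragments}) with positive integer weights $w(A)$, and an integer $K$.}
{Find at most $K$ founders $\cF$ minimizing $\cost_\cF(\cA)\coloneqq\sum_{A\in\cA}w(A)\cdot\cost_\cF(A)$.}

We denote the optimum by $\OPT_K(\cA)$.
Two further parameters of an instance matter.
Its \emph{ply} is the largest number of fragments that share a column.
Its \emph{partial weight} $W(\cA)$ is the total weight of the fragments that do not span $[0\dd n)$.

\paragraph{Reducing the Ply.}
Section~\ref{sec:lp} finds $2K$ founders of cost at most $2\,\OPT_K(\cR)$.
Section~\ref{sec:fragments} turns them into an instance $\cA$ of ply at most $2K$ and partial weight $\Oh(\OPT_K(\cR))$.
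For every collection of founders, the costs of $\cA$ and $\cR$ agree up to a factor of two and an additive term $\Oh(\OPT_K(\cR))$.

\paragraph{Instances of Small Ply.}
Section~\ref{sec:dp} presents the dynamic program.
Section~\ref{sec:tree} shows that, for ply $P\ge2$, it finds $K$ founders of cost $\Oh(\log P)\cdot(\OPT_K(\cA)+W(\cA))$.
Combining the two parts gives the ratio $\Oh(\log K)$.

\section{The Lower Bound}\label{sec:lower}

We reduce from the maximum cut problem.

\begin{theorem}[Berman and Karpinski~\cite{BK99}]\label{thm:maxcut}
There is a constant $\eta>0$ such that it is NP-hard to estimate the size of a maximum cut of a $v$-vertex cubic graph up to an additive error of $\eta v$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Consider a cubic graph with $v$ vertices and maximum cut size $\gamma$.
View its vertices as Boolean variables, and create the clauses $x\vee y$ and $\bar x\vee\bar y$ for each edge $xy$.
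There are $3v$ clauses with $6v$ literal occurrences in total, and each literal occurs three times.
An assignment satisfies both clauses of an edge if the endpoints get different values, and exactly one otherwise.
Hence, the maximum number of satisfied clauses is $\frac32v+\gamma$.

Fix an integer $t\ge1$ and set $K\coloneqq 4tv+2v$.
For every occurrence of a literal $\ell$ of a variable $x$ in a clause $C$, and for all $i,j\in[0\dd t)$, create a \emph{main row} with the three symbols
\[
  (x,i),\qquad \ell,\qquad (C,j).
\]
These $6vt^2$ rows are distinct.
They use $tv$ symbols in the first column and $3tv$ symbols in the last.
Add at most $K$ \emph{padding rows}, with dummy symbols in the outer columns and any literal in the middle, so that each outer column has exactly $K$ distinct symbols.
We claim that
\begin{equation}\label{eq:gap}
  t^2\left(\tfrac{15}{2}v-\gamma\right)-K\;\le\;\OPT_K(\cR)\;\le\;t^2\left(\tfrac{15}{2}v-\gamma\right)+2K.
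\end{equation}
For founders of finite cost, call a main row \emph{covered} if its prefix or its suffix of length two is present.
An uncovered main row costs two.
A covered one costs one, unless it is a founder and costs nothing.

For the upper bound, take an optimal assignment.
Create one founder for each symbol $(x,i)$, with the false literal of $x$ in the middle.
Create one founder for each symbol $(C,j)$, with a true literal of $C$ in the middle if there is one, and with any literal otherwise.
Add $2v$ founders whose middle symbols are all the literals.
Fill the remaining outer positions with distinct dummy symbols.
Now every symbol of every row is present.
The false literal occurrences give $3vt^2$ covered rows, and each satisfied clause gives $t^2$ more.
The main rows thus cost at most $12vt^2-t^2(3v+\frac32v+\gamma)$, and the padding rows cost at most $2K$.

For the lower bound, consider any solution.
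Each outer symbol occurs in exactly one founder, and we say that it \emph{picks} the middle symbol of that founder.
A main row is covered exactly when one of its outer symbols picks its middle symbol.
Draw $i,j\in[0\dd t)$ uniformly and independently.
Choose an assignment in which, for each $x$, the symbol picked by $(x,i)$ is false if it is a literal of $x$.
Among the main rows with indices $i$ and $j$, exactly $3v$ have a false middle symbol.
Any other such row can only be covered through its clause, which happens at most once per satisfied clause.
Averaging over $i$ and $j$, at most $t^2(3v+\frac32v+\gamma)$ main rows are covered.
At most $K$ main rows are founders, and \eqref{eq:gap} follows.

Since $K\le 6tv$, we have $\OPT_K(\cR)\le 20vt^2$.
If $z$ is the cost of a $(1+\epsilon)$-approximate solution, then \eqref{eq:gap} shows that $\frac{15}{2}v-z/t^2$ differs from $\gamma$ by at most $12v/t+20\epsilon v$.
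For $t=\lceil24/\eta\rceil$ and $\epsilon=\eta/40$, this is at most $\eta v$, so Theorem~\ref{thm:maxcut} applies.
\end{proof}

\section{Using Extra Founders}\label{sec:lp}

In this section, we prove Theorem~\ref{thm:bicriteria}.
Let $\cW$ be the set of the $\Oh(mn^2)$ words contained in rows.
We describe a collection of founders by the number of founders that contain each word.

\begin{definition}\label{def:profile}
A \emph{$k$-profile} is a function $y:\cW\to\mathbb{R}_{\ge0}$, extended by zero outside $\cW$, such that
\begin{enumerate}[label=(\arabic*),noitemsep]
\item $y(u)\ge\sum_a y(au)$ and $y(u)\ge\sum_a y(ua)$ for every $u\in\cW$;
\item in every column, the values of the one-symbol words sum to at most $k$.
\end{enumerate}
\end{definition}

The counts of any $k$ founders form an integral $k$-profile.
These local conditions are also sufficient.

\begin{lemma}\label{lem:realize}
Given an integer $k\le 2m$ and an integral $k$-profile $y$, one can construct in polynomial time $k$ founders such that every $u\in\cW$ is contained in at least $y(u)$ of them.
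\end{lemma}
\begin{proof}
We build the founders column by column.
Suppose that they are defined on $[0\dd j)$ and satisfy the claim for all words within this range.
Consider the words of $\cW$ with right end $j$, together with the empty word at boundary $j$.
The \emph{group} of such a word consists of the founders that contain it, and the group of the empty word consists of all $k$ founders.

We process these words by decreasing length and assign symbols in column $j$.
Right after processing $u$, exactly $y(ub)$ members of its group will have received the symbol $b$, for every $b$.

When we reach $u$, every member of its group that already has a symbol belongs to the group of some $au\in\cW$, because $\cW$ is closed under restriction.
These subgroups are disjoint, and each is unchanged since its word was processed.
Hence, exactly $\sum_a y(aub)\le y(ub)$ members have the symbol $b$ so far.
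If $u$ is non-empty, its group has at least $y(u)\ge\sum_b y(ub)$ members.
If $u$ is empty, its group has $k\ge\sum_b y(b)$ members.
In both cases, there are enough unassigned members to bring every count up to $y(ub)$.

Finally, founders without a symbol in column $j$ receive an arbitrary one.
Every word of $\cW$ with right end $j+1$ has the form $ub$ for a processed $u$, so the claim now holds on $[0\dd j+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bicriteria}]
We use a linear program whose variables are a $K$-profile $y$ and a number $x_{R,p}\ge0$ for each row $R$ and each boundary $p$ inside it.
The program minimizes $\sum_{R,p}x_{R,p}$ subject to
\begin{equation}\label{eq:lp}
  y(u)+\sum_{p\text{ inside }u}x_{R,p}\;\ge\;1\qquad\text{for every row $R$ and every word $u$ contained in $R$.}
\end{equation}
The founder counts and cut indicators of an optimal solution are feasible, so the value of the program is at most $\OPT_K(\cR)$.

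Let $(x,y)$ be an optimal fractional solution, and set $y'(u)\coloneqq\lfloor(1+\epsilon)y(u)\rfloor$.
Since $\lfloor\alpha\rfloor+\lfloor\beta\rfloor\le\lfloor\alpha+\beta\rfloor$, the function $y'$ is an integral $\lfloor(1+\epsilon)K\rfloor$-profile.
Let $\cF$ be the founders that Lemma~\ref{lem:realize} builds from $y'$.

If a row $R$ contains an absent word $u$, then $y(u)<\frac1{1+\epsilon}$, and \eqref{eq:lp} gives $\sum_{p\text{ inside }u}x_{R,p}>\frac{\epsilon}{1+\epsilon}$.
In particular, no one-symbol word of $\cW$ is absent, so $\cost_\cF(R)$ is finite.
Summing over the absent words of Fact~\ref{fact:greedy} yields $\cost_\cF(R)\le(1+\frac1\epsilon)\sum_p x_{R,p}$.
It remains to sum over the rows.
\end{proof}

\section{From Rows to Fragments}\label{sec:fragments}

We now replace the rows by pieces of the founders of a given solution.
The weight of a piece approximates the number of rows that use it.

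\begin{lemma}\label{lem:fragments}
Given rows $\cR$ and founders $\cG$ with $B\coloneqq\cost_\cG(\cR)<\infty$, one can construct in polynomial time weighted fragments $\cA$ of ply at most $|\cG|$ such that, for every collection $\cF$ of founders,
\begin{enumerate}[label=(\alph*),noitemsep]
\item\label{it:weight} $W(\cA)\le10B$;
\item\label{it:back} $\cost_\cF(\cR)\le\cost_\cF(\cA)+11B$;
\item\label{it:forth} $\cost_\cF(\cA)\le2\,\cost_\cF(\cR)+2B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parse the rows optimally with respect to $\cG$.
Call the resulting pieces \emph{segments}, and assign each segment to a founder in $\cG$ that contains it.

For $G\in\cG$, let $d_G(c)$ be the number of its segments that include column $c$, and let $V_G\coloneqq\sum_{c=1}^{n-1}|d_G(c)-d_G(c-1)|$.
Each cut ends one segment and starts another, so $\sum_G V_G\le2B$.
Partition the columns greedily from left to right into maximal intervals $J_1,\ldots,J_h$ on each of which $\max d_G\le2\min d_G$.
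Let $w_i$ be the maximum of $d_G$ on $J_i$.
Whenever $w_i>0$, add the fragment $G[J_i]$ with weight $w_i$ to $\cA$.
The fragments of one founder are disjoint, so the ply is at most $|\cG|$.

\emph{Proof of \ref{it:weight}.}
If $h=1$, then $G$ contributes nothing to $W(\cA)$.
Otherwise, consider $i<h$.
On $J_i$ extended by the next column, the maximum of $d_G$ exceeds twice the minimum, so $d_G$ varies there by at least $w_i/2$.
Different values of $i$ use different terms of $V_G$, and hence $\sum_{i<h}w_i\le2V_G$.
Moreover, $w_h\le w_{h-1}+V_G\le3V_G$.
Summing over $G$ gives $W(\cA)\le5\sum_GV_G\le10B$.

\emph{Proof of \ref{it:back}.}
Assume $\cost_\cF(\cA)<\infty$, and fix optimal parses of the fragments.
Cut the rows into segments, which takes $B$ cuts.
Then cut each segment of $G$ at the boundaries between consecutive intervals $J_i$ and at the cuts of the fragments of $G$.
All resulting pieces are present in $\cF$.
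A boundary inside $J_i$, or at its right end, is inside at most $w_i$ segments of $G$.
The total is therefore at most $B+W(\cA)+\cost_\cF(\cA)$.

\emph{Proof of \ref{it:forth}.}
Assume $\cost_\cF(\cR)<\infty$, and fix optimal parses of the rows with respect to $\cF$.
Consider a fragment $A=G[J]$.
Each of its symbols belongs to a segment and is thus present in $\cF$.
Let $p_0,p_1,\ldots,p_b$ be the boundaries that Fact~\ref{fact:greedy} gives for $A$.
For a segment $S$ of $G$, let $b(A,S)$ be the number of indices $i\in[1\dd b]$ such that $S$ includes column $p_i$.
Every column of $J$ is in at least $w(A)/2$ segments of $G$, so
\begin{equation}\label{eq:count}
  w(A)\cdot\cost_\cF(A)\le2\sum_S b(A,S).
\end{equation}
Whenever $S$ includes both columns $p_{i-1}$ and $p_i$, it contains the $i$th absent word of Fact~\ref{fact:greedy}.
If $S$ includes column $p_0$, then $S$ therefore contains $b(A,S)$ of these words.
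Otherwise, it contains at least $b(A,S)-1$ of them, and $b(A,S)>0$ is possible only if the left end of $S$ is inside $J$.
This exceptional case occurs for at most one fragment per segment, and only for the $B$ segments that do not start at boundary~$0$.

Each of these absent words forces a separate cut of the row of $S$, lying inside both $S$ and $J$.
No cut is counted for two pairs $(A,S)$.
Hence $\sum_{A,S}b(A,S)\le\cost_\cF(\cR)+B$, and summing \eqref{eq:count} over all fragments proves the claim.
\end{proof}

\section{Hierarchical Solutions}\label{sec:dp}

Throughout this section, we fix an instance $(\cA,K)$ of \textsc{Fragment Mosaic}.
A \emph{column tree} is a binary tree of intervals whose root is $[0\dd n)$ and whose leaves are the single columns.
An internal node $I=[i\dd j)$ has a \emph{split} $p_I$ inside it, and its children are $[i\dd p_I)$ and $[p_I\dd j)$.
Every boundary inside $[0\dd n)$ is the split of exactly one node.

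\subsection{The Dynamic Program}

For an interval $I$, let $U(I)\coloneqq\{A[I] : A\in\cA\text{ spans }I\}$.
The \emph{weight} of a word $u\in U(I)$ is the total weight of the fragments that contain $u$.

\begin{definition}\label{def:primary}
Let $J\subsetneq I$ be intervals.
Group the words of $U(I)$ by their restrictions to $J$.
The heaviest word of each group, with ties broken lexicographically, is \emph{$J$-primary}.
All other words of $U(I)$ are \emph{$J$-secondary}.
\end{definition}

The dynamic program pays two kinds of costs.
\begin{itemize}[noitemsep]
\item For an integer $t\ge0$, let $e(I,J,t)$ be the total weight of the $J$-secondary words of $U(I)$ other than the $t$ heaviest ones. This is zero if there are at most $t$ secondary words.
\item For a boundary $p$ inside $I$, let $s(I,p)$ be the total weight of the fragments that have $p$ inside them but do not span $I$.
\end{itemize}

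We define $D(I,k)$ for all intervals $I$ and all $k\in[0\dd K]$.
If $I$ is a single column, then $D(I,k)\coloneqq0$ when $|U(I)|\le k$, and $D(I,k)\coloneqq\infty$ otherwise.
For a longer interval $I=[i\dd j)$, we set
\begin{equation}\label{eq:dp}
  D(I,k)\coloneqq\min_{i<p<j}\Bigg(s(I,p)+\sum_{J\in\{[i\dd p),\,[p\dd j)\}}\ \min_{t\in[0\dd k]}\Big(2\,e(I,J,t)+D(J,k-t)\Big)\Bigg).
\end{equation}
Let $D^*\coloneqq D([0\dd n),K)$.
There are $\Oh(n^2K)$ states, so $D^*$ and the choices attaining it can be computed in time polynomial in $n$, $K$, and the size of $\cA$.

\subsection{From the Dynamic Program to Founders}

The two children in \eqref{eq:dp} are solved independently.
We show that their solutions can nevertheless be joined at no further cost.

\begin{lemma}\label{lem:sound}
Suppose that $D^*<\infty$.
From the choices attaining $D^*$, one can construct in polynomial time $K$ founders $\cF$ with $\cost_\cF(\cA)\le D^*$.
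\end{lemma}
\begin{proof}
The choices define a column tree and a number $t_J$ for each non-root node $J$.
If $I$ is the parent of $J$, we say that the $t_J$ heaviest $J$-secondary words of $U(I)$ are \emph{kept at $J$}, and the remaining secondary words are \emph{dropped at $J$}.
Then
\begin{equation}\label{eq:value}
  D^*=\sum_{I\text{ internal}}s(I,p_I)+2\sum_{J\text{ non-root}}(\text{total weight of the words dropped at }J).
\end{equation}

\emph{Slots.}
Each column $c$ gets two kinds of \emph{slots}.
There is a slot $(J,u)$ for every non-root node $J\ni c$ and every word $u$ kept at $J$; its symbol is the symbol of $u$ in column $c$.
There is also one slot for every symbol in $U(\{c\})$.
Since the leaf $\{c\}$ has finite value, the number of slots of $c$ is at most $\sum_{J\ni c}t_J+|U(\{c\})|\le K$.

A fragment $A$ that includes column $c$ \emph{uses} one slot of $c$, chosen as follows.
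Among the slots $(J,u)$ of $c$ such that $A$ contains $u$, it uses the one whose node $J$ is closest to the root.
This slot is unique, because all words kept at $J$ have the same interval.
If there is no such slot, $A$ uses the slot of its own symbol.
In both cases, the symbol of the slot is the symbol of $A$ in column $c$.

\emph{Links.}
Consider an internal node $I$ with split $p$.
We define a partial matching between the slots of columns $p-1$ and $p$, whose edges we call \emph{links}.
The slots $(J,u)$ with $J\supseteq I$ belong to both columns, and we link each of them to itself.
A fragment that uses such a slot in one of the two columns uses it in the other as well.

To match the other slots, let $I=I_0\supsetneq I_1\supsetneq\cdots\supsetneq I_h=\{p-1\}$ be the path from $I$ to the leaf $\{p-1\}$.
The nodes $I_1,\ldots,I_h$ all have right end $p$.
For $u\in U(I)$, let $i$ be the smallest index in $[0\dd h)$ such that $u[I_i]$ is kept at $I_{i+1}$, and define $\lambda(u)\coloneqq(I_{i+1},u[I_i])$.
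If there is no such index, set $i\coloneqq h$ and let $\lambda(u)$ be the slot of the symbol $u[I_h]$.
Call $u$ \emph{left-clean} if there is no $j\in[0\dd h)$ for which $u[I_j]$ is dropped at $I_{j+1}$.

\begin{claim}\label{clm:injective}
The map $\lambda$ is injective on left-clean words.
\end{claim}
\begin{proof}
The slot $\lambda(u)$ determines $i$ and $u[I_i]$.
For $j<i$, the word $u[I_j]$ is neither kept nor dropped at $I_{j+1}$, so it is $I_{j+1}$-primary.
Each group has only one primary word, and thus $u[I_{j+1}]$ determines $u[I_j]$.
Going from $j=i-1$ down to $j=0$ recovers $u$.
\end{proof}

Define \emph{right-clean} words and a slot $\rho(u)$ of column $p$ symmetrically.
For every $u\in U(I)$ that is both left-clean and right-clean, link $\lambda(u)$ to $\rho(u)$.
None of these slots has the form $(J,u')$ with $J\supseteq I$.
By Claim~\ref{clm:injective} and its mirror image, the links at $p$ form a matching.

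\emph{Founders.}
Give the slots of column $0$ distinct numbers from $[0\dd K)$.
In each later column, a slot linked to a slot of the previous column inherits its number, and the other slots receive distinct unused numbers.
In column $c$, founder $f$ has the symbol of the slot numbered $f$, or an arbitrary symbol if there is no such slot.

Cut each fragment at every boundary where the two slots that it uses are not linked.
Within a resulting piece, all slots have the same number, so the piece is present.

\emph{Cost.}
Suppose that a fragment $A$ is cut at $p=p_I$.
If $A$ does not span $I$, its weight is counted in $s(I,p)$.
Otherwise, let $u\coloneqq A[I]$.
The fragment does not use a slot $(J,u')$ with $J\supseteq I$ next to $p$, since such a slot is linked to itself.
Hence, it uses $\lambda(u)$ and $\rho(u)$.
These slots are not linked, so $u$ fails to be left-clean or right-clean.
Thus, $A$ contains a word dropped at a node that has $p$ as an end, and we charge $w(A)$ to this word and node.
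A node has two ends, so a word dropped at it is charged at most twice its weight.
By \eqref{eq:value}, the total weight of all cuts is at most $D^*$.
\end{proof}

\subsection{From Founders to the Dynamic Program}

An optimal solution need not prefer heavy words or respect any tree.
We only take from it the numbers $t_J$.

\begin{lemma}\label{lem:complete}
Let $\cF$ consist of at most $K$ founders with $\cost_\cF(\cA)<\infty$.
For an interval $I$, let $a(I)$ be the total weight of the absent words in $U(I)$.
Then every column tree satisfies
\[
  D^*\le\sum_{I\text{ internal}}\big(s(I,p_I)+4\,a(I)\big).
\]
The same bound holds if the recurrence \eqref{eq:dp} is restricted to the splits of that tree.
\end{lemma}
\begin{proof}
Let $\varphi(I)$ be the number of distinct words $F[I]$ with $F\in\cF$.
We use the splits of the given tree, and for a node $J$ with parent $I$, we choose $t_J\coloneqq\varphi(I)-\varphi(J)\ge0$.
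These numbers telescope, so each node $J$ is reached with
\[
  k=K-\varphi([0\dd n))+\varphi(J)\ge\varphi(J).
\]
Hence, all choices are allowed.
At a leaf $J$, all words of $U(J)$ are present, so $|U(J)|\le\varphi(J)\le k$ and the leaf has value zero.

Each internal node has two children, so it remains to prove that $e(I,J,t_J)\le a(I)$.
Consider a group of Definition~\ref{def:primary}, consisting of the words of $U(I)$ whose restriction to $J$ is $v$.
Let $r_v$ be the number of its present words.
Select the $\max(r_v-1,0)$ heaviest secondary words of the group.
If $r_v=0$, all words of the group are absent.
If $r_v\ge1$, the primary word and the selected words are the $r_v$ heaviest words of the group, so they weigh at least as much as its present words.
In both cases, the unselected secondary words weigh at most as much as the absent words of the group.
In total, the unselected secondary words thus weigh at most $a(I)$.

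Finally, if $r_v\ge1$, then at least $r_v$ of the distinct words $F[I]$ have the restriction $v$ to $J$.
The number of selected words is therefore $\sum_v\max(r_v-1,0)\le\varphi(I)-\varphi(J)=t_J$.
Excluding the $t_J$ heaviest secondary words removes at least as much weight as excluding the selected ones, so $e(I,J,t_J)\le a(I)$.
\end{proof}

\section{Choosing the Tree}\label{sec:tree}

A balanced tree is enough for the fast algorithm.

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Treat the rows as fragments of weight one, and restrict \eqref{eq:dp} to a fixed column tree of height $\lceil\log n\rceil$.
All values $s(I,p)$ are zero.
Fix an optimal solution.
If $R[I]$ is absent for a row $R$, then some cut of $R$ is inside $I$.
A boundary is inside at most $\lceil\log n\rceil$ nodes, so $\sum_Ia(I)\le\lceil\log n\rceil\cdot\OPT_K(\cR)$.
The construction of Lemma~\ref{lem:sound} applies to any choices of finite value, and Lemma~\ref{lem:complete} gives the claimed ratio.

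For the running time, process the $\Oh(n)$ nodes bottom-up, and represent each word $R[I]$ by a name in $[0\dd m)$.
Radix sorting the pairs of names from the two children yields the names, weights, and groups at $I$ in $\Oh(m)$ time.
Weights are at most $m$, so counting sort gives all values $e(I,J,t)$ in $\Oh(m)$ time.
The values $D(I,\cdot)$ then take $\Oh(K^2)$ time.

To construct the solution, traverse the tree top-down and store, for each row and node, the first slot $(J,u)$ that the row has acquired, if any.
This takes $\Oh(m)$ time per node.
The links at a split take $\Oh(m)$ time per node on the two paths considered in Lemma~\ref{lem:sound}.
Apart from their common top node, these paths consist of nodes that have the split as an end, so their total length over all splits is $\Oh(n)$.
Numbering the slots and listing the cuts takes another $\Oh(mn)$ time.
\end{proof}

The unrestricted dynamic program finds the best tree.
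To analyze it, we may therefore choose a tree that depends on an optimal solution.

\begin{lemma}\label{lem:treap}
If $\cA$ has ply at most $P\ge1$ and $\OPT_K(\cA)<\infty$, then
\[
  D^*\le(12+8\ln P)\cdot\big(\OPT_K(\cA)+2W(\cA)\big).
\]
\end{lemma}
\begin{proof}
Fix optimal founders and optimal parses of the fragments.
The \emph{marks} of a fragment are its cuts and its ends other than $0$ and $n$.
Let $\mu(p)$ be the total weight of the fragments that have a mark at $p$, and write $\mu[q,p]\coloneqq\sum_{r=q}^{p}\mu(r)$.
We have
\[
  M\coloneqq\sum_p\mu(p)\le\OPT_K(\cA)+2W(\cA).
\]

Given a column tree, call a pair $(A,p)$ \emph{charged} if $p$ is inside the fragment $A$ and some mark of $A$ is inside the node with split $p$.
Let $Z$ be the sum of $w(A)$ over all charged pairs.
A fragment counted in $s(I,p_I)$ has an end inside $I$.
A fragment counted in $a(I)$ spans $I$ and has a cut inside $I$.
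These two cases are disjoint, and in both of them $(A,p_I)$ is charged.
By Lemma~\ref{lem:complete}, $D^*\le4Z$ holds for every tree.
It thus suffices to find a distribution over trees with $\mathbb{E}[Z]\le(3+2\ln P)M$.

Give each boundary $p$ with $\mu(p)>0$ an independent exponentially distributed time with rate $\mu(p)$.
Order these boundaries by time, and put all other boundaries after them in any order.
Build the tree by splitting each interval at the earliest boundary inside it.

The pairs $(A,p)$ in which $p$ is a mark of $A$ contribute at most $M$ to $Z$.
For any other charged pair, the node with split $p$ has inside it the nearest mark $q$ of $A$ to the left of $p$, or the nearest one to the right.
We bound the contribution of the left case, and the right case is symmetric.
In the left case, $p$ is the earliest boundary in $[q\dd p]$.
Since $\mu(q)\ge w(A)>0$, this event has probability $\mu(p)/\mu[q,p]$.
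We distinguish two ranges of the denominator.

\begin{description}[leftmargin=1em]
\item[{\boldmath Case 1: $\mu[q,p]\le P\cdot w(A)$.}]
Fix $A$ and $q$.
The inequality $1-1/z\le\ln z$ gives
\[
  \frac{\mu(p)}{\mu[q,p]}\le\ln\frac{\mu[q,p]}{\mu[q,p-1]}.
\]
The boundaries $p$ in this case form a range starting at $q+1$, so the sum telescopes to at most $\ln(P\cdot w(A)/\mu(q))\le\ln P$.
Multiplying by $w(A)$ and summing over all fragments and their marks gives at most $M\ln P$.

\item[{\boldmath Case 2: $\mu[q,p]>P\cdot w(A)$.}]
The expected contribution of the pair $(A,p)$ is at most $\mu(p)/P$.
The boundary $p$ is inside at most $P$ fragments, so all these pairs together contribute at most $\sum_p\mu(p)=M$.
\end{description}

Altogether, $\mathbb{E}[Z]\le M+2(M\ln P+M)=(3+2\ln P)M$.
\end{proof}

Lemmas~\ref{lem:sound} and~\ref{lem:treap} give the following guarantee.

\begin{corollary}\label{cor:ply}
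Given a feasible instance $(\cA,K)$ of \textsc{Fragment Mosaic} with ply at most $P\ge1$, one can find $K$ founders of cost at most $(12+8\ln P)(\OPT_K(\cA)+2W(\cA))$.
The algorithm is deterministic and takes time polynomial in $n$, $K$, and the size of $\cA$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\OPT\coloneqq\OPT_K(\cR)$.
Theorem~\ref{thm:bicriteria} with $\epsilon=1$ gives at most $2K$ founders of cost $B\le2\,\OPT$.
Lemma~\ref{lem:fragments} turns them into fragments $\cA$ of ply at most $2K$.
Part~\ref{it:weight} of that lemma gives $W(\cA)\le20\,\OPT$.
Part~\ref{it:forth}, applied to optimal founders for $\cR$, gives $\OPT_K(\cA)\le6\,\OPT$.

By Corollary~\ref{cor:ply}, we can find $K$ founders $\cF$ with $\cost_\cF(\cA)\le46(12+8\ln(2K))\cdot\OPT$.
Part~\ref{it:back} of Lemma~\ref{lem:fragments} now yields
\[
  \cost_\cF(\cR)\le\big(22+46(12+8\ln(2K))\big)\cdot\OPT=\Oh(\log K)\cdot\OPT.
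\]
We output $\cF$ together with the greedy parses of the rows.
Every step is deterministic and takes polynomial time.
\end{proof}

\end{document}
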